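\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nat}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\CPo}{\mathrm{CPo}}
\newcommand{\ULC}{\mathrm{ULC}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On the maximum entropy property of compound Poisson measures without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A log-concave compound Poisson distribution with intensity $\lambda$ and jump distribution $Q$ is known to have maximal entropy among all $Q$-compounds of ultra log-concave distributions with mean $\lambda$. We remove the assumption that it is log-concave, and assume nothing about the shape of $Q$. Among all $Q$ with a finite logarithmic moment, the property holds for every large $\lambda$ if $Q$ has an exponential moment, and for no $\lambda$ otherwise. For jumps bounded by $m$, the intensity beyond which it holds for every $Q$ is $(1+o(1))\,m^2\log m/(2\pi^2)$. Examples show that the logarithmic moment cannot be replaced by finite entropy, and that the intensities for which the property holds need not form an interval.
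\end{abstract}

\section{Introduction}

The normal and Poisson distributions arise as limits of sums, and each has the largest entropy in a natural class. For the Poisson distribution $\Pi_\lambda$ with mean $\lambda$, and the entropy $H(P)=-\sum_xP(x)\log P(x)$, this goes back to the work of Shepp and Olkin \cite{SO} and Harremo\"es \cite{Har} on sums of independent Bernoulli variables. Johnson \cite{J} proved that $\Pi_\lambda$ maximizes entropy in the larger class $\ULC(\lambda)$ of {\em ultra log-concave} distributions on $\Z_+=\{0,1,\ldots\}$ with mean $\lambda$. These are the distributions $P$ for which $P/\Pi_\lambda$ is a log-concave sequence supported on an interval. This paper concerns the corresponding question for random sums.

\begin{definition}
Let $X,X_1,X_2,\ldots$ be independent with distribution $Q$ on $\Nat=\{1,2,\ldots\}$, and let $S_n=X_1+\cdots+X_n$. For $N\sim P$ independent of these, $C_QP$ denotes the distribution of $S_N$, and $\CPo(\lambda,Q)=C_Q\Pi_\lambda$. We write $\M(Q)$ for the set of all $\lambda>0$ such that
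\begin{equation}\label{eq:ME}
H(\CPo(\lambda,Q))=\max\big\{H(C_QP):P\in\ULC(\lambda)\big\}.
\end{equation}
\end{definition}

Johnson, Kontoyiannis and Madiman \cite{JKM,JKM2} proved (\ref{eq:ME}) when $Q$ and $\CPo(\lambda,Q)$ are both log-concave. Using an example of Chi, they showed that it can fail, and they asked for necessary and sufficient conditions. Yu \cite{Yu} then showed that log-concavity of $\CPo(\lambda,Q)$ alone suffices. Daly's recent extension of the compound binomial result to dependent summands \cite{Daly} also assumes that the maximizer is log-concave.

Our first result identifies the distributions $Q$ for which (\ref{eq:ME}) can hold. The answer depends only on the tail of $Q$. We say that $Q$ {\em has an exponential moment} if $E[e^{\theta X}]<\infty$ for some $\theta>0$.

\begin{theorem}\label{thm:main}
Let $Q$ be any distribution on $\Nat$ with $E[\log X]<\infty$.

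{\rm (i)} If $Q$ has an exponential moment, then $\M(Q)$ contains all sufficiently large $\lambda$.

{\rm (ii)} If $Q$ has no exponential moment, then $\M(Q)$ is empty.

{\rm (iii)} Unless $Q$ is a point mass, $\M(Q)$ is bounded away from zero.
\end{theorem}

For a point mass, $\M(Q)=(0,\infty)$ by Johnson's theorem. Part (i) follows from our second result, which is uniform in $Q$ and has the optimal constant.

\begin{theorem}\label{thm:sharp}
{\rm (i)} For each $0<\gamma<2\pi$ there is $\lambda_0(\gamma)$ with the following property. Let $\lambda\geq\lambda_0(\gamma)$ and $m=\gamma\sqrt{\lambda/\log\lambda}$. If $Q$ is supported in $[1,m]$ or, more generally, if
\begin{equation}\label{eq:tail}
\lambda\sum_{x>m}Q(x)e^{x/m}\leq1,
\end{equation}
then $\lambda\in\M(Q)$. Moreover, for an absolute constant $c_0>0$ and all $P\in\ULC(\lambda)$,
$$H(\CPo(\lambda,Q))-H(C_QP)\geq c_0\,\frac{(E[X])^2}{E[X^2]}\,\|P-\Pi_\lambda\|_1 .$$

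{\rm (ii)} For each $\gamma>2\pi$ and all large $\lambda$, there is a two-point distribution $Q$ supported in $[1,\gamma\sqrt{\lambda/\log\lambda}]$ with $\lambda\notin\M(Q)$.
\end{theorem}

Let $\lambda^*(m)$ be the infimum of those $\lambda$ such that $[\lambda,\infty)\subset\M(Q)$ for every $Q$ on $\{1,\ldots,m\}$. Inverting the relation between $m$ and $\lambda$ in Theorem~\ref{thm:sharp} gives
$$\lambda^*(m)\sim\frac{m^2\log m}{2\pi^2},\qquad m\to\infty.$$

\begin{example}
\begin{enumerate}
\item There is a single $\lambda_0$ such that {\rm(\ref{eq:ME})} holds for all $\lambda\geq\lambda_0$ and all $Q$ on $\{1,2\}$. Log-concavity of $\CPo(\lambda,Q)$ requires $\lambda\geq2Q(2)/Q(1)^2$ {\rm\cite{JKM}}, which is unbounded over this family.
\item If $Q$ is uniform on $\{2,3\}$, then $\CPo(\lambda,Q)$ is never log-concave, since it vanishes at $1$. Nevertheless {\rm(\ref{eq:ME})} holds for all large $\lambda$.
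\item If $Q(x)$ is proportional to $e^{-\sqrt x}$, then $Q$ has moments of all orders, but {\rm(\ref{eq:ME})} fails for every $\lambda$.
\end{enumerate}
\end{example}

The arguments of \cite{J,JKM,Yu} bound the entropy by a cross entropy, and control the latter through convexity. Section~\ref{sec:suff} shows that approximate convexity is enough. In Section~\ref{sec:large} we verify this condition by dominating $\CPo(\lambda,Q)$ by a regular function of total mass close to one. The negative results are in Section~\ref{sec:nec}, along with the following.

\begin{theorem}\label{thm:examples}
{\rm (i)} There is a two-point distribution $Q$ for which $\M(Q)$ is not an interval.

{\rm (ii)} There is a distribution $Q$ with finite entropy and no exponential moment for which $\M(Q)$ is nonempty.
\end{theorem}

Thus no condition of the form $\lambda\geq\lambda(Q)$ is necessary and sufficient for (\ref{eq:ME}) in general. We do not determine the whole set $\M(Q)$ for a given $Q$, and we do not treat the compound binomial problem.

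\section{A Sufficient Condition for Maximum Entropy}\label{sec:suff}

From now on $H(Q)<\infty$. This follows from $E[\log X]<\infty$, by comparing $Q$ with the distribution proportional to $x^{-2}$. We write $\Pi=\Pi_\lambda$, $N\sim\Pi$, $f=\CPo(\lambda,Q)$, $P[\varphi]=\sum_nP(n)\varphi(n)$, and
$$z=z_n=\frac{n-\lambda}{\sqrt\lambda},\qquad g(n)=E[-\log f(S_n)].$$
Since $f\geq\Pi(n)Q^{*n}$, we have
\begin{equation}\label{eq:crude}
0\leq g(n)\leq-\log\Pi(n)+nH(Q).
\end{equation}
With $D$ denoting relative entropy, every $P\in\ULC(\lambda)$ satisfies
\begin{equation}\label{eq:cross}
H(C_QP)=P[g]-D(C_QP\|f),\qquad\mbox{and in particular }H(f)=\Pi[g].
\end{equation}
We will use the elementary bound $\Pi[e^{tz}]\leq e^{t^2}$, valid for $|t|\leq\sqrt\lambda$.

Let $\psi(z)=z^2/2$ for $|z|\leq1$ and $\psi(z)=|z|-1/2$ otherwise. Part (a) below is the standard sign-change proof of convex ordering; see \cite{Whitt,Yu}. Part (b) says that the single convex function $\psi$ controls the ratio $P/\Pi$. Related total variation bounds under relative log-concavity appear in \cite{JM}.

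\begin{lemma}\label{lem:ulc}
Let $P\in\ULC(\lambda)$, $\rho=P/\Pi$ and $G=\Pi[\psi(z)]-P[\psi(z)]$.

{\rm (a)} If $\varphi$ is convex with polynomial growth, then there is an affine function $\ell$ such that $\Pi[\varphi]-P[\varphi]=\Pi[\,|\varphi-\ell|\,|\rho-1|\,]$. In particular, $P[\varphi]\leq\Pi[\varphi]$.

{\rm (b)} There is an absolute constant $C_1$ such that, for all large $\lambda$,
$$\Pi[(1+|z|)|\rho-1|]\leq C_1G,$$
and $\rho\leq\exp\{C_1G(1+|z|)\}$ whenever $C_1G\leq1$.
\end{lemma}

\begin{proof}
(a) Assume $P\neq\Pi$. The set $\{\rho>1\}$ is an interval of integers $[a,b]$. It is finite, since otherwise $\Pi[(n-a+\frac12)(\rho-1)]>0$, whereas $P$ and $\Pi$ agree on affine functions. Let $\ell$ agree with $\varphi$ at $a$ and $b+1$. Then $(\varphi-\ell)(1-\rho)\geq0$ everywhere, which gives the identity.

(b) Apply (a) to $\psi(z)$. On $|z|\leq1$, the function $\psi-\ell$ is a quadratic in $z$ with leading coefficient $1/2$. Its modulus is therefore at least $1/800$ outside two intervals of length $1/10$. For large $\lambda$, each of the ranges $z\in[-1,-\frac35]$, $[-\frac15,\frac15]$, $[\frac35,1]$ contains at least $\sqrt\lambda/10$ points outside these intervals, and each such point has $\Pi$-mass of order $\lambda^{-1/2}$. Hence there are points $n_1,n_2,n_3$, one in each range, with $|\rho(n_i)-1|\leq C_2G$, where $C_2$ is absolute.

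Suppose $10C_2G\leq1$, so that $|\log\rho(n_i)|\leq2C_2G$. To the right of $n_2$, the concave function $\log\rho$ lies below its secant line through $n_1,n_2$. To the left of $n_2$ it lies below its secant line through $n_2,n_3$. This gives $\log\rho\leq10C_2G(1+|z|)$, and so $(\rho-1)_+\leq10C_2Ge^{1+|z|}$. Since $1+|z|\leq\psi+\frac32$,
$$\Pi[(1+|z|)|\rho-1|]\leq G+2\,\Pi[(\psi+\tfrac32)(\rho-1)_+]=O(G).$$
If instead $10C_2G>1$, the left side is at most $2+\Pi[|z|]+P[|z|]\leq4\leq40C_2G$.
\end{proof}

\begin{proposition}\label{prop:crit}
There are absolute constants $\lambda_1$ and $\eps_0,c_0\in(0,1)$ with the following property. Let $\lambda\geq\lambda_1$, $1\leq\kappa\leq\lambda$ and $H(Q)\leq\lambda$, and put $\eps=1/(\kappa\sqrt{\log\lambda})$. Suppose that functions $F,h$ on $\Z_+$ satisfy:
\begin{itemize}
\item[$(i)$] $0\leq F+h\leq g$;
\item[$(ii)$] $F$ is convex, and $F(n+1)-2F(n)+F(n-1)\geq1/(10\kappa\lambda)$ when $|z_n|\leq2$;
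\item[$(iii)$] $|h-h_0|\leq\eps_0(1+|z|)/\kappa$ for some constant $h_0$;
\item[$(iv)$] $H(C_QP)\leq P[F+h]+\eps_0\eps$ for all $P\in\ULC(\lambda)$.
\end{itemize}
Then $H(f)-H(C_QP)\geq c_0\|P-\Pi\|_1/\kappa$ for all $P\in\ULC(\lambda)$.
\end{proposition}

\begin{proof}
Let $r=g-F-h\geq0$. Taking $P=\Pi$ in $(iv)$ gives $\Pi[r]\leq\eps_0\eps$. Put $\Gamma=H(C_QP)-P[F+h]-\Pi[r]$. By $(ii)$, the function $F-\psi(z)/(10\kappa)$ is convex, so Lemma~\ref{lem:ulc} and $(iii)$ give
\begin{equation}\label{eq:gain}
H(f)-H(C_QP)=\Pi[F+h]-P[F+h]-\Gamma\geq\Big(\frac1{10}-C_1\eps_0\Big)\frac G\kappa-\Gamma .
\end{equation}
If $C_1G\sqrt{\log\lambda}\geq1$, then $(iv)$ gives $\Gamma\leq\eps_0\eps\leq C_1\eps_0G/\kappa$.

Otherwise we use (\ref{eq:cross}), which gives $\Gamma\leq\Pi[r(\rho-1)_+]$. On $|z|\leq6\sqrt{\log\lambda}$, Lemma~\ref{lem:ulc} yields $(\rho-1)_+\leq e^7C_1G\sqrt{\log\lambda}$, so this range contributes at most $e^7C_1\eps_0G/\kappa$. The remaining range has $\Pi$-mass at most $2\lambda^{-9}$. There $(\rho-1)_+\leq C_1Ge^{1+|z|}$, and $r\leq3\lambda^2(1+|z|)^2$ by (\ref{eq:crude}). By the Cauchy--Schwarz inequality it contributes $O(G\lambda^{-5/2})$.

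For $\eps_0$ small and $\lambda_1$ large, the right side of (\ref{eq:gain}) is thus at least $G/(20\kappa)$ in both cases. Finally, $\|P-\Pi\|_1\leq C_1G$.
\end{proof}

\section{Maximum Entropy Property for Large Intensities}\label{sec:large}

Here we prove Theorems~\ref{thm:sharp}(i) and~\ref{thm:main}(i). We need a bound on compound Poisson probabilities with the exact Gaussian constant, which is proved in the appendix.

\begin{lemma}\label{lem:fourier}
Let $0<\eta<1/4$, $B\geq1$, and let $\nu'\leq\nu$ be finite measures on $\Nat\cap[1,M]$. Let $T=\sum_xxN_x$, where the $N_x$ are independent Poisson variables with means $\nu(x)$, and let $s^2=\var(T)>0$. Suppose that $\sum_xx^2\nu'(x)\leq\eta^2s^2/5$, and that
$$\nu'\{x:r\nmid x\}\,(1-\cos(2\pi/r))\geq B\quad\mbox{for all integers }2\leq r\leq M.$$
Then, with $C_\eta$ depending only on $\eta$,
$$\max_x\Pr\{T=x\}\leq\frac1{s\sqrt{2\pi}}\Big(1+C_\eta\frac{M^2}{s^2}+C_\eta e^{-(1-3\eta)B}\Big).$$
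\end{lemma}

For the rest of this section, $\gamma$, $m$ and $Q$ are as in Theorem~\ref{thm:sharp}(i), and $\lambda$ is large. All $O(\cdot)$ and $o(\cdot)$ estimates refer to $\lambda\to\infty$ and depend only on $\gamma$. Define $\eta$ by $\gamma^2=4\pi^2(1-4\eta)$, and put
$$\mu=E[X],\qquad\kappa=E[X^2]/\mu^2,\qquad\sigma^2=\lambda\kappa\mu^2,\qquad\eps=1/(\kappa\sqrt{\log\lambda}).$$
By (\ref{eq:tail}), $\lambda\Pr\{X>m\}\leq1$ and $\lambda E[X^2;X>m]\leq m^2$. Hence $E[X^2]\leq m\mu+m^2/\lambda$, and so $\kappa\mu\leq2m$. In particular $\kappa\leq\lambda$ and $H(Q)\leq1+\log\mu\leq\lambda$. Next, put
$$\alpha=\frac{\eta^2}{10},\quad B=\frac{\log(\kappa\log\lambda)}{1-3\eta},\quad L=\frac B\alpha,\quad v=\frac{Lm^2}{\lambda\kappa},\quad A=v^{-1/10},\quad b=v^{2/5}.$$
From these definitions,
\begin{equation}\label{eq:v}
v=O\Big(\frac{\log\log\lambda}{\log\lambda}\Big),\qquad\kappa v=O(1),\qquad\frac v\kappa+v^2+e^{-A}=o(\eps).
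\end{equation}

Lemma~\ref{lem:fourier} does not apply if almost all jumps have a common divisor, so we first extract one. A similar decomposition, for approximation in total variation, is used in \cite{DDOST}. Let $\delta_r=\Pr\{r\nmid X\}$, and let $d$ maximize $Lr^2-\lambda\delta_r$ over the integers $1\leq r\leq2\mu$. Comparison with $r=1$ gives $\lambda\delta_d\leq4L\mu^2$. Call a jump $x$ {\em regular} if $d\mid x$ and $x\leq m$, and {\em irregular} otherwise. Let $\delta$ be the probability that $X$ is irregular. Since $L\mu^2/\lambda\leq4v/\kappa$ and $L\mu^2m^2=v\sigma^2$,
\begin{equation}\label{eq:irr}
\max\Big\{\delta,\frac1\lambda\Big\}\leq\frac{20v}\kappa,\qquad
\lambda E[X^2;\mbox{irregular}]\leq5v\sigma^2,\qquad
E[X;\mbox{irregular}]\leq10v\mu,
\end{equation}
the last by the Cauchy--Schwarz inequality. Write $S_N=T+R$, where $T$ and $R$ are the sums of the regular and the irregular jumps. They are independent, and $s^2:=\var(T)=(1-o(1))\sigma^2$. With $\zeta=m/s$ we have
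\begin{equation}\label{eq:zeta}
\zeta^2=O\Big(\frac1{\kappa\log\lambda}\Big)=o(\eps),\qquad A^3\zeta=o(1),\qquad\frac ds=O\Big(\frac1{\sqrt{\kappa\lambda}}\Big)=o(\eps).
\end{equation}

We first dominate the distribution of $T$ by a log-concave function. We use exponential tilting, as in the study of high convolution powers in \cite{OR}, but need only upper bounds.

\begin{lemma}\label{lem:T}
There are a number $K=o(1)$ and a differentiable convex function $c\geq0$ on $\mathbb R$ such that $|c'|\leq A$, $c'$ is $2$-Lipschitz, $c''\geq1/2$ on $[-A/2,A/2]$, and, for all $x$ and $y$,
$$\Pr\{T=x\}\leq Ke^{-c((x-E[T])/s)},\qquad K\sum_{i\in\Z}e^{-c(y+id/s)}\leq1+o(\eps).$$
\end{lemma}

\begin{proof}
For $|t|\leq A$, let $\nu_t(x)=\lambda Q(x)e^{tx/s}=(1+o(1))\lambda Q(x)$ for regular $x$, and let $\Lambda(t)=\log E[e^{t(T-E[T])/s}]$. For $k\geq2$ we have $\Lambda^{(k)}(t)=\sum_x(x/s)^k\nu_t(x)$. Hence $\Lambda''=1+o(1)$ and $0\leq\Lambda^{(k)}\leq2\zeta^{k-2}$. Under the measure $\Pr_t$ with density proportional to $e^{tT/s}$, the variable $T$ is compound Poisson with jump intensities $\nu_t$ and variance $s^2\Lambda''(t)$.

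We apply Lemma~\ref{lem:fourier} to $T/d$ under $\Pr_t$, with $M=m/d$. Let $\nu'(x)=\nu_t(x)$ for $x\leq\alpha\kappa\mu/2$, and $\nu'(x)=\alpha\nu_t(x)$ otherwise. Then $\sum_xx^2\nu'(x)\leq(\frac32+o(1))\alpha s^2$, which gives the first hypothesis. For the second, it suffices to show that
$$I_r:=\nu'\{x:r\nmid x\}\,(1-\cos(2\pi/r))\geq B$$
for every multiple $r$ of $d$ with $2d\leq r\leq m$. Recall that $1-\cos(2\pi/r)\geq8/r^2$.

If $r\leq2\mu$, the choice of $d$ gives $\lambda(\delta_r-\delta_d)\geq3Lr^2/4$. Thus $\nu'\{x:r\nmid x\}\geq\alpha Lr^2/2$ and $I_r\geq4B$.

If $r>2\mu$, then $X$ is regular and smaller than $r$ with probability at least $1-\mu/r-\delta\geq\frac12-o(1)$. When $\kappa\leq\log\lambda$, this gives $I_r\geq2\alpha\lambda/m^2=2\alpha\gamma^{-2}\log\lambda$, which exceeds $B=O(\log\log\lambda)$. When $\kappa>\log\lambda$, Markov's inequality gives $\Pr\{X>\alpha\kappa\mu/2\}=o(1)$, and so
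$$I_r\geq(1-o(1))\lambda\Big(1-\frac\mu r\Big)\Big(1-\cos\frac{2\pi}r\Big)\geq(1-o(1))\frac{2\pi^2\lambda}{m^2}=\frac{(1-o(1))\log\lambda}{2(1-4\eta)}.$$
For the second inequality, the product of the last two brackets is at least $36/m^2$ if $r\leq m/3$, while $\mu/r\leq6/\kappa=o(1)$ if $r>m/3$. Since $\kappa\leq2m$, we have $B\leq(1+o(1))\log\lambda/(2(1-3\eta))$, and again $I_r\geq B$.

Lemma~\ref{lem:fourier} now gives $\Pr_t\{T=x\}\leq K\Lambda''(t)^{-1/2}$ for all $|t|\leq A$, where $K=(1+o(\eps))d/(s\sqrt{2\pi})$. By Jensen's inequality, $\Lambda''(t)\geq e^{2\beta t}$ with $\beta=\Lambda'''(0)/2\in[0,\zeta]$. Undoing the tilt gives the required bound on $\Pr\{T=x\}$, with
$$c(y)=\max_{|t|\leq A}\{t(y+\beta)-\Lambda(t)\}.$$
Here $c'(y)$ is the maximizing $t$, and $c''(y)=1/\Lambda''(t)$ when $|t|<A$. The stated regularity of $c$ follows.

For $|y|\leq A$, the choice $t=y$ gives $c(y-\beta)\geq y^2/2-\beta y^3/3-\zeta^2y^4/12$. As $A^3\zeta=o(1)$,
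$$e^{-c(y-\beta)}\leq e^{-y^2/2}\big(1+\beta y^3/3+O(\zeta^2(y^4+y^6))\big).$$
For $|y|>A$, the choice $t=\pm A$ gives $c(y-\beta)\geq A|y|-A^2/2-1$. The cubic term integrates to zero, so $\int e^{-c}\leq\sqrt{2\pi}\,(1+o(\eps))$. Finally, $e^{-c}$ is unimodal and at most $1$, so $\sum_ie^{-c(y+id/s)}\leq1+(s/d)\int e^{-c}$. The last estimate in (\ref{eq:zeta}) completes the proof.
\end{proof}

Next we include the irregular jumps. For an integer $r$, put
$$\bar r=\frac{r-E[R]}s,\quad\hat r=\bar r\,\I_{\{|\bar r|\leq b\}},\quad w(r)=\Pr\{R=r\}e^{A|\bar r-\hat r|},\quad W=\sum_rw(r).$$
For each residue $j$ modulo $d$ that $R$ can take, let $p_j=\sum_{r\equiv j}w(r)$. Let $U_j\in[-b,b]$ be the value of $\hat r$ when $r\equiv j$ is drawn with probability $w(r)/p_j$, and let
$$c_j(y)=-\log E[e^{-c(y-U_j)}].$$
Subscripts of $p$, $U$ and $c$ are read modulo $d$. Define
$$f^*(x)=Kp_xe^{-c_x((x-\lambda\mu)/s)}$$
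on these residue classes, and $f^*=0$ elsewhere.

\begin{lemma}\label{lem:major}
{\rm (a)} $W=1+o(\eps)$, $f\leq f^*$, and $\sum_xf^*(x)\leq1+o(\eps)$.

{\rm (b)} $c_j\geq0$, $|c_j-c|\leq Ab$ and $|c_j'-c'|\leq2b$. Also, $c_j(y)-E[c(y-U_j)]$ is $O(Ab^2)$-Lipschitz in $y$.
\end{lemma}

\begin{proof}
(a) Let $\theta=1/(s\sqrt v)=(1+o(1))/(m\mu\sqrt L)\leq1/(2m)$. By (\ref{eq:tail}) and (\ref{eq:irr}),
$$\log E[e^{\pm\bar R/\sqrt v}]\leq\tfrac12\theta^2\lambda E[X^2e^{X/(2m)};\mbox{irregular}]=O(\theta^2v\sigma^2)=O(1).$$
Since $b/\sqrt v=A$ and $Ab=o(1)$, it follows that
$$0\leq W-1\leq E[e^{A|\bar R|};|\bar R|>b]=O(e^{-A})=o(\eps).$$
With $y=(x-\lambda\mu)/s$, Lemma~\ref{lem:T} and the bound $|c'|\leq A$ give
$$f(x)\leq K\sum_{r\equiv x}\Pr\{R=r\}e^{-c(y-\bar r)}\leq K\sum_{r\equiv x}w(r)e^{-c(y-\hat r)}=f^*(x).$$
Summing first over $x$ gives $\sum_xf^*(x)\leq W(1+o(\eps))$.

(b) The first two bounds are immediate. We have $c_j'(y)=E[Zc'(y-U_j)]$, where $Z=e^{c_j(y)-c(y-U_j)}$ has mean one and equals $1+O(Ab)$. Since $|c'(y-U_j)-c'(y)|\leq2b$, we obtain $|c_j'-c'|\leq2b$ and
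$$c_j'(y)-E[c'(y-U_j)]=E\big[(Z-1)(c'(y-U_j)-c'(y))\big]=O(Ab^2).$$
\end{proof}

Let $T_n$ and $R_n$ be the regular and irregular parts of $S_n$, and let $Y_n=(T_n-E[T])/s$. The number $J_n$ of irregular terms is $\Bin(n,\delta)$. We use the bound $D(\Bin(n,p)\|\Pi_{np})\leq p^2/(1-p)$ from \cite[Example~1]{KHJ}. By data processing, the relative entropy $D_n$ of the law of $R_n$ with respect to that of $R$ satisfies
\begin{equation}\label{eq:Dn}
D_n\leq D(\Bin(n,\delta)\|\Pi_{\lambda\delta})\leq\frac{\delta^2}{1-\delta}+\delta\Big(n\log\frac n\lambda-n+\lambda\Big)\leq\delta(1+z^2).
\end{equation}
Now take $R$, the $U_j$ and the sequence $(X_i)$ to be independent, and define
$$k(n)=E[c_{R_n}(Y_n+\bar R_n)],\qquad F(n)=E[c(Y_n+\bar R-U_R)].$$

\begin{lemma}\label{lem:decouple}
The function $F$ satisfies condition $(ii)$ of Proposition~\ref{prop:crit}. There is a constant $k_0$ such that $k(n)-F(n)=k_0+o((1+|z_n|)/\kappa)$, uniformly in $n$.
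\end{lemma}

\begin{proof}
The increments of $Y_n$ are independent copies of $\xi=(X/s)\I_{\{X\ \rm regular\}}\in[0,\zeta]$. We have $E[\xi^2]=1/\lambda$ and, by (\ref{eq:irr}), $E[\xi]=(1+o(1))/\sqrt{\kappa\lambda}$. With $V=Y_{n-1}+\bar R-U_R$ and two further independent copies $\xi,\xi'$,
$$F(n+1)-2F(n)+F(n-1)=E\int_0^\xi\!\int_0^{\xi'}c''(V+u+u')\,du'\,du\geq0.$$
For $|z_n|\leq2$ we have $E[V^2]=O(1)$, so $|V|\leq A/4$ with probability $1-o(1)$. The second difference is then at least $(\frac12-o(1))/(\kappa\lambda)$.

For the second assertion, put $\tau=(1+|z|)\sqrt{v/\kappa}$ and $\chi(y,r)=c_r(y+\bar r)-c(y)$. By Lemma~\ref{lem:major},
$$|\chi|\leq A(|\bar r|+b),\qquad|\partial\chi/\partial y|\leq2(|\bar r|+b).$$
By (\ref{eq:irr}) and (\ref{eq:Dn}), we have $n/\lambda=O(1+\tau)$, $D_n=O(\tau^2)$, $E[\bar R^2]=O(b^2)$, and
$$E[\bar R_n^2]=O(vn/\lambda+v^2z^2/\kappa)=O(b^2(1+\tau)^2).$$
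We claim that
\begin{equation}\label{eq:swap}
E[\chi(Y_n,R_n)]-E[\chi(Y_n,R)]=O(Ab\tau).
\end{equation}
If $\tau>1$, each term is of this order separately.

Let $\tau\leq1$. Realize $T_n$ as the sum of the first $n-J_n$ terms of an i.i.d.\ sequence of regular jumps, and $R_n$ as the sum of the first $J_n$ terms of an independent i.i.d.\ sequence of irregular jumps. Define $Y_n'$ from the same regular sequence, using an independent copy of $J_n$. Then $Y_n'$ has the law of $Y_n$, it is independent of $R_n$, and
$$E[(Y_n-Y_n')^2]=O\Big(\frac{\sqrt{n\delta}}\lambda+\frac{n\delta}{\kappa\lambda}\Big)=O(v/\kappa).$$
By the Cauchy--Schwarz inequality, replacing $Y_n$ by $Y_n'$ in the first term of (\ref{eq:swap}) changes it by $O(b\tau)$. Next, relative entropy dominates the squared Hellinger distance, so for each fixed $y$,
$$\big|E[\chi(y,R_n)]-E[\chi(y,R)]\big|\leq\Big(2D_n\,E[\chi(y,R_n)^2+\chi(y,R)^2]\Big)^{1/2}=O(Ab\tau).$$
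This proves (\ref{eq:swap}), that is, $k(n)=E[c_R(Y_n+\bar R)]+O(Ab\tau)$.

By Lemma~\ref{lem:major}(b), $E[c_R(Y_n+\bar R)]-F(n)$ is the expectation of a fixed $O(Ab^2)$-Lipschitz function of $Y_n$. Also $E|Y_n-Y_{\lfloor\lambda\rfloor}|=O((1+|z|)/\sqrt\kappa)$. Hence, for a constant $k_0$,
$$|k(n)-F(n)-k_0|=O\Big((v^{4/5}+v^{7/10})\frac{1+|z|}{\sqrt\kappa}\Big).$$
This is $o((1+|z|)/\kappa)$, since $\kappa v=O(1)$ and $v=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $h_1(n)\leq\log d$ be the entropy of $S_n$ modulo $d$. Its increment $h_1(n)-h_1(n-1)$ is the mutual information between $X_1$ and $S_n\bmod d$. By data processing, $h_1$ is nondecreasing and concave; cf.\ \cite{KV}. Extending it by linear interpolation and using $h_1(0)=0$ and $d\leq2\mu\leq4m/\kappa$, we get
\begin{equation}\label{eq:h1}
|h_1(n)-h_1(\lambda)|\leq\frac{|n-\lambda|}\lambda\log d\leq\frac{4m|z|}{\kappa\sqrt\lambda}=o(|z|/\kappa).
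\end{equation}
Define $h=h_1+k-F-\log(KW)$. Conditions $(ii)$ and $(iii)$ of Proposition~\ref{prop:crit} hold by Lemma~\ref{lem:decouple} and (\ref{eq:h1}).

Since $S_n\equiv R_n$ modulo $d$,
$$g^*(n):=E[-\log f^*(S_n)]=-\log K+E[-\log p_{R_n}]+k(n).$$
The $p_j$ sum to $W$, and $p_j\geq\Pr\{R\equiv j\}$. Therefore
$$h_1(n)-\log W\leq E[-\log p_{R_n}]\leq h_1(n)+D_n.$$
The lower bound, together with $f\leq f^*$ and $KW\leq1$, gives $0\leq F+h\leq g^*\leq g$, which is $(i)$. The upper bound, nonnegativity of relative entropy, (\ref{eq:Dn}) and $P[z^2]\leq1$ give
$$H(C_QP)\leq P[g^*]+\log\sum_xf^*(x)\leq P[F+h]+2\delta+o(\eps)$$
for $P\in\ULC(\lambda)$. By (\ref{eq:v}) and (\ref{eq:irr}) we have $\delta=o(\eps)$, so $(iv)$ holds and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\gamma=1$. If $E[e^{\theta X}]<\infty$ and $m\geq2/\theta$, the left side of (\ref{eq:tail}) is at most $\lambda e^{-\theta m/2}E[e^{\theta X}]$, which tends to zero.
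\end{proof}

\section{Necessary Conditions for Maximum Entropy}\label{sec:nec}

All our negative results come from perturbing $\Pi$ within $\ULC(\lambda)$. For $\varphi$ of polynomial growth, write $\wt\varphi=\varphi-\Pi[\varphi]-\Pi[z\varphi]z$ for its component orthogonal to the affine functions. The affine function subtracted has slope $E[\varphi(N+1)-\varphi(N)]$ in $n$.

\begin{lemma}\label{lem:first}
If $\lambda\in\M(Q)$, then $\Pi[g\wt\varphi]=\Pi[\wt g\varphi]\geq0$ for every convex $\varphi$ of polynomial growth.
\end{lemma}

\begin{proof}
Up to an affine function, $\varphi$ is a nonnegative combination of the functions $(n-k)_+$. By Fubini's theorem it suffices to treat these. For $u\geq0$, the distribution $P_u$ proportional to $\Pi e^{-u\varphi+tz}$ is ultra log-concave. By the implicit function theorem, for small $u$ it has mean $\lambda$ for a smooth choice $t=t(u)$ with $t(0)=0$ and $t'(0)=\Pi[z\varphi]$. Then $P_u[g]=\Pi[g]-u\Pi[g\wt\varphi]+O(u^2)$, and $D(C_QP_u\|f)\leq D(P_u\|\Pi)=O(u^2)$. Now use (\ref{eq:cross}) and let $u\downarrow0$.
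\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose $\lambda\in\M(Q)$. We have $\wt g(n)=g(n)-H(f)-\theta(n-\lambda)$, where
$$\theta=E[g(N+1)-g(N)]=H(f*Q)-H(f)+D(f*Q\|f).$$
This is positive, because $H(f*Q)\geq H(f)$ and $(f*Q)(0)=0<f(0)$. Lemma~\ref{lem:first} with $\varphi=(n-k+1)_+$ gives $\sum_{j\geq0}(j+1)\Pi(k+j)\wt g(k+j)\geq0$. Here $\Pi(k+j)\leq(\lambda/k)^j\Pi(k)$, and $\wt g(n)=O(n\log n)$ by (\ref{eq:crude}). Hence $\wt g(k)\geq-O(\log k)$, and
\begin{equation}\label{eq:linear}
\liminf_{n\to\infty}g(n)/n\geq\theta>0.
\end{equation}

We show that this fails if $Q$ has no exponential moment. Dividing by the greatest common divisor of the support does not change $g$, so assume that it is $1$. Then there is $x_0$ such that every integer $x\geq x_0$ is a sum of support points not exceeding $x_0$. Let $\mu_a=E[X;X\leq\sqrt a]$. There are support points $a\to\infty$ with
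$$\mu_a\log(1/Q(a))=o(a).$$
If $E[X]<\infty$, this follows from the absence of an exponential moment. If $E[X]=\infty$, then $Q(a)\geq a^{-3}$ infinitely often, while $\mu_a\leq\sqrt a$.

Take $n=a^2$. We rewrite $S_n$ as a sum of few support points. Keep the $V$ terms that exceed $\sqrt a$, and let $S'\leq a^{5/2}$ be the sum of the others. Replace these by at most $S'/a$ copies of $a$, together with at most $a+x_0$ support points not exceeding $x_0$. (If $S'<x_0$, no change is needed.) The new sum has $l\leq V+a^{3/2}+a+x_0\leq2n$ terms. Now $f(S_n)$ is at least $\Pi(l)$ times the product of their $Q$-probabilities, and $-\log\Pi(l)\leq\lambda+l\log(2n/\lambda)$. Therefore
$$\frac{g(n)}n\leq O(\log a)\big(\Pr\{X>\sqrt a\}+a^{-1/2}\big)+E\Big[\log\frac1{Q(X)};X>\sqrt a\Big]+\frac{\mu_a}a\log\frac1{Q(a)}.$$
The three terms tend to zero, by $E[\log X]<\infty$, $H(Q)<\infty$ and the choice of $a$, respectively. This contradicts (\ref{eq:linear}).
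\end{proof}

Let $l(x)$ be the least number of support points of $Q$ with sum $x$. Then
\begin{equation}\label{eq:length}
f(x)\leq\Pr\{N\geq l(x)\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If $x<y$ are support points, then $xy$ is a sum of $y$ support points and also of $x$ of them. So there is a least $k$ with $\Pr\{l(S_k)<k\}>0$, and $k\geq2$. Let $\lambda\to0$ and put $g_0(n)=g(n)-n\log(1/\lambda)$. By (\ref{eq:crude}), $g_0(n)\leq1+\log n!+nH(Q)$. By (\ref{eq:length}), $f(x)\leq\lambda^{l(x)}$, so $g_0(n)\geq0$ for $n<k$. At some point $x_1$ with $Q^{*k}(x_1)>0$, the value $f(x_1)$ is at least a constant times $\lambda^{k-1}$. Using $f\geq\Pi(k)Q^{*k}$ at all other points, we get $g_0(k)\to-\infty$.

For $\varphi=(n-k+1)_+$ we have $\wt\varphi=\varphi-\Pi[\varphi]-(n-\lambda)\Pr\{N\geq k-1\}$. Thus $\Pi(n)\wt\varphi(n)=O(\lambda^k)$ for $n<k$, $\Pi(k)\wt\varphi(k)\sim\lambda^k/k!$, and $0\leq\wt\varphi(n)\leq n$ for $n>k$. It follows that $\lambda^{-k}\Pi[g\wt\varphi]=\lambda^{-k}\Pi[g_0\wt\varphi]\to-\infty$, and Lemma~\ref{lem:first} applies.
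\end{proof}

The obstruction behind the constant $2\pi$ is arithmetic. If all jumps are congruent to $1$ modulo $m$, then $S_N$ reveals $N$ modulo $m$, and this makes $g$ oscillate.

\begin{proposition}\label{prop:two}
There are absolute constants $\omega_0\geq2\pi$ and $C$ with the following property. Let $Q(1)=1-p$ and $Q(m+1)=p$, where $m\geq4$ is an integer and $1/m\leq p\leq1/2$. Put $\omega=2\pi\sqrt\lambda/m$. If $\omega\geq\omega_0$ and $C\omega^3p\log^2(1/p)\leq e^{-\omega^2/2}$, then $\lambda\notin\M(Q)$.
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute. Note that $\sqrt\lambda\geq m\geq1/p$. Let $t=2\pi/m$, write $E[e^{itN}]=\varrho e^{i\vartheta}$, and put $u(n)=\cos(tn-\vartheta)$. Here $\varrho=e^{-\lambda(1-\cos t)}\in[e^{-\omega^2/2},e^{-\omega^2/5}]$. For $|j|\leq m/2$ we have $|E[e^{ijtN}]|\leq e^{-j^2\omega^2/5}$. So Fourier inversion shows that $q(n)=\Pr\{N\equiv n\bmod m\}$ satisfies
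$$-\log q(n)=\log m-2\varrho u(n)+O(\varrho e^{-\omega^2/5}).$$
Since $(S_n-n)/m\sim\Bin(n,p)$,
$$g(n)=-\log q(n)+H(\Bin(n,p))+\Delta(n),$$
where $\Delta(n)$ is the relative entropy of $Q^{*n}$ with respect to $f$ conditioned on the residue class of $n$. It satisfies $0\leq\Delta(n)\leq\log(q(n)/\Pi(n))$.

By \cite[Corollary~1]{ALY}, $H(\Bin(n,p))=\frac12\log(2\pi eV)+O(1/V)$ whenever $V=np(1-p)\geq1$. With $h_0=\frac12\log(2\pi e\lambda p)$, this gives
\begin{equation}\label{eq:bin}
H(\Bin(n,p))=h_0+O(p(1+z^2))
\end{equation}
for $n\geq\lambda/2$. For $n<\lambda/2$ the same holds trivially, since $pz^2\geq\sqrt\lambda/4$.

An integer-valued variable with variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$; see \cite{CT}. Apply this on each residue class, with $\var(S_N)=\lambda(1+2mp+m^2p)$. By Jensen's inequality, the conditional entropy of $S_N$ given its residue is at most $h_0+O(p)$. This conditional entropy equals $\Pi[H(\Bin(n,p))+\Delta]$, so $\Pi[\Delta]=O(p)$ by (\ref{eq:bin}). Also
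$$\Pi[\Delta^2]=O(\Pi[e^{\Delta/2}])=O\Big(\sum_n\sqrt{\Pi(n)/m}\Big)=O(\sqrt\omega).$$
Splitting at $|z|=\log(1/p)$, and using the Cauchy--Schwarz inequality on the tail, gives $\Pi[(1+z^2)\Delta]=O(\omega p\log^2(1/p))$.

The function $\varphi=\omega^2z^2/2+u$ is convex, and $\wt\varphi=O(\omega^2(1+z^2))$. Differentiating the characteristic function of $N$ gives $\Pi[z^ju]=O(\omega^j\varrho)$ for $j=0,1,2$. Also $\Pi[u^2]=\frac12+O(e^{-4\omega^2/5})$. Thus $\Pi[u\wt\varphi]\geq1/3$ if $\omega_0$ is large. Collecting these estimates,
$$\Pi[g\wt\varphi]\leq-\tfrac23\varrho+O(\omega^2\varrho e^{-\omega^2/5})+O(\omega^3p\log^2(1/p)).$$
This is negative if $\omega_0$ and $C$ are large, so Lemma~\ref{lem:first} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Take $m=\lfloor\gamma\sqrt{\lambda/\log\lambda}\rfloor-1$ and $p=1/m$ in Proposition~\ref{prop:two}. Then $e^{-\omega^2/2}=\lambda^{-2\pi^2/\gamma^2+o(1)}$ and $\omega^3p\log^2(1/p)=\lambda^{-1/2+o(1)}$. Since $2\pi^2/\gamma^2<1/2$, its hypotheses hold for large $\lambda$.
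\end{proof}

Finally, we show that (\ref{eq:ME}) can hold at a fixed intensity when the jump sizes are so widely spaced that the sum nearly determines them.

\begin{lemma}\label{lem:sparse}
Fix $\lambda=\lambda_2$, a sufficiently large absolute constant. Let $(q_i)$ be a probability vector with $q_1\geq1/2$ and entropy at most $2$. For each $m\geq3$, let $Q_m$ put the masses $q_i$ at distinct points of $\Nat$, so that distinct multisets of fewer than $m$ support points have distinct sums. Let $g_m$ be the function $g$ for $Q_m$. If $\inf_mg_m(n)/n\to\infty$ as $n\to\infty$, then $\lambda_2\in\M(Q_m)$ for all large $m$.
\end{lemma}

\begin{proof}
Let $(N_i)$ be multinomial with parameters $n$ and $(q_i)$, and put
$$g_\infty(n)=E\Big[-\log\prod_i\Pi_{\lambda q_i}(N_i)\Big]\geq-\log\Pi(n)\geq1.$$
Up to an affine function, $g_\infty(n)=\sum_iE[\log N_i!]$. The $i$th term has second difference $q_i^2E[\log\frac{J+2}{J+1}]\geq q_i^2/(n+1)$, where $J\sim\Bin(n-1,q_i)$. So $g_\infty$ satisfies condition $(ii)$ of Proposition~\ref{prop:crit} with $\kappa=1$. A random sum is a function of the counts $N_i$, so $H(C_{Q_m}P)\leq P[g_\infty]$.

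Let $\eps'=\eps_0/(2\sqrt{\log\lambda})$. Let $F$ equal $g_\infty$ on $[0,k]$ and continue linearly with slope $g_\infty(k)-g_\infty(k-1)$. For large $k$, we have $F\geq1$, $F$ satisfies $(ii)$, and $\Pi[g_\infty-F]\leq\eps'$. Since $g_\infty-F$ is convex, Lemma~\ref{lem:ulc}(a) gives $(iv)$ with the constant function $h=-\eps'$. Condition $(iii)$ is trivial.

For $n<m$ we have $f(S_n)\leq\prod_i\Pi_{\lambda q_i}(N_i)+\Pr\{N\geq m\}$. By monotone convergence, $\liminf_mg_m(n)\geq g_\infty(n)$ for each $n$. The growth hypothesis gives $g_m\geq F$ outside a finite set independent of $m$. Hence $(i)$ holds for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By (\ref{eq:length}) and $\Pr\{N\geq l\}\leq n^{-l}e^{\lambda n}$, every $Q$ satisfies
\begin{equation}\label{eq:super}
g(n)\geq E[l(S_n)]\log n-\lambda n.
\end{equation}

(i) Fix $0<p\leq1/2$ with $C\omega_0^3p\log^2(1/p)\leq e^{-\omega_0^2/2}$, and let $Q_m$ be as in Proposition~\ref{prop:two}. A sum of fewer than $m$ jumps determines their number, by reduction modulo $m$, and hence the jumps themselves. Also $E[l(S_n)]\geq E[S_n]/(m+1)\geq np$. By (\ref{eq:super}), Lemma~\ref{lem:sparse} applies. So for large $m$ the set $\M(Q_m)$ contains $\lambda_2$, and by Proposition~\ref{prop:two} it omits $(\omega_0m/2\pi)^2>\lambda_2$. By Theorem~\ref{thm:main}(i) it also contains all large $\lambda$.

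(ii) Let $a_1=1$, $a_{i+1}=m^{4^i}a_i$ and $Q_m(a_i)=2^{-i}$. Then $H(Q_m)=2\log2$ and $Q_m$ has no exponential moment. Sums of fewer than $m$ jumps are distinct, by uniqueness of mixed radix expansions.

Given $n\geq3$, let $i\geq1$ be least with $m^{4^i}>n$, so that $2^i\leq2\sqrt{\log n}$. The jumps of size at most $a_i$ in $S_n$ have a total $y<a_{i+1}$, so $y$ is the remainder of $S_n$ modulo $a_{i+1}$. In any other representation of $S_n$, such jumps therefore total at least $y$. Hence $l(S_n)\geq y/a_i$, and $E[l(S_n)]\geq n2^{-i}\geq n/(2\sqrt{\log n})$. By (\ref{eq:super}), Lemma~\ref{lem:sparse} applies again.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $\Phi(t)=\sum_x\nu(x)(1-\cos tx)$, and define $\Psi\leq\Phi$ in the same way from $\nu'$. Fourier inversion gives
$$\max_x\Pr\{T=x\}\leq\frac1{2\pi}\int_{-\pi}^\pi e^{-\Phi(t)}\,dt.$$
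The function $\sqrt\Psi$ is even and subadditive, being a multiple of $\|e^{itx}-1\|_{L^2(\nu')}$. Also $\Psi(u)\leq\eta^2s^2u^2/10$.

We first bound the level sets of $\Psi$, following the sumset idea of Hal\'asz \cite{Hal}. For an integer $1\leq y\leq M$, let $G_y$ be the subgroup of order $y$ of $\mathbb R/2\pi\Z$. For $l\geq1$ let $V=\{t\in G_y:\Psi(t)\leq l\}$, a symmetric set containing $0$. If $V\neq\{0\}$, it generates some $G_r$ with $2\leq r\leq M$. Let $k$ be the diameter of the corresponding Cayley graph. The translates of $V$ by every third vertex of a geodesic are disjoint, so $k|V|\leq3r$. By subadditivity, $\Psi\leq k^2l$ on $G_r$. The average of $\Psi$ over $G_r$ is $\nu'\{x:r\nmid x\}\geq r^2/(2\pi^2)$. Hence $|V|\leq3\pi\sqrt{2l}$, and so $\sum_{t\in G_y}e^{-\eta\Psi(t)}\leq C_\eta$. The hypothesis, applied with $r$ equal to the order of $t$, also gives $\Psi(t)\geq B$ for each nonzero $t\in G_y$. Therefore
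\begin{equation}\label{eq:sum}
\sum_{t\in G_y\setminus\{0\}}e^{-(1-2\eta)\Psi(t)}\leq C_\eta e^{-(1-3\eta)B}.
\end{equation}

For $|t|\leq\pi/M$ we have $\Phi(t)\geq s^2t^2/5$ and $0\leq s^2t^2/2-\Phi(t)\leq s^2M^2t^4/24$. Thus
$$e^{-\Phi(t)}\leq e^{-s^2t^2/2}+\tfrac1{24}s^2M^2t^4e^{-s^2t^2/5},$$
and the integral over this range is at most $\sqrt{2\pi}/s+O(M^2/s^3)$.

For general $t$, write $t=t_y+u_y$ with $t_y\in G_y$ and $|u_y|\leq\pi/y$. The weights $w_y=y^2\nu(y)/s^2$ sum to one, and $\Phi(t)\geq\frac15s^2\sum_yw_yu_y^2$. By Jensen's inequality,
$$e^{-\eta\Phi(t)}\leq\sum_yw_ye^{-\eta s^2u_y^2/5}.$$
Subadditivity gives $\Psi(t_y)\leq\Psi(t)/(1-\eta)+\Psi(u_y)/\eta$, and so, for every $y$,
$$(1-\eta)\Phi(t)\geq(1-2\eta)\Psi(t_y)-\eta s^2u_y^2/10.$$
Combining the last two bounds,
$$e^{-\Phi(t)}\leq\sum_yw_y\exp\big\{-(1-2\eta)\Psi(t_y)-\eta s^2u_y^2/10\big\}.$$
Integrate each exponential over $\pi/M<|t|\leq\pi$. The part where $t_y=0$ is at most
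$$(M/\pi)^2\int_{\mathbb R}t^2e^{-\eta s^2t^2/10}\,dt\leq C_\eta M^2/s^3.$$
By (\ref{eq:sum}), the remaining part is at most $C_\eta e^{-(1-3\eta)B}/s$. Adding the three contributions proves the lemma.
\end{proof}

\end{document}
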